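# Dilute polar superfluid droplets in a p-wave resonant Bose gas: stabilization and hedgehog order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-bound states of a two-species Bose gas near an interspecies p-wave Feshbach resonance. We find a dilute liquid that is bound by the resonance alone, with every s-wave interaction repulsive, and is stabilized by a positive Lee-Huang-Yang (LHY) correction. We then minimize the extended Gross-Pitaevskii energy without any ansatz. We prove that a ground state exists at large particle number and tends to a ball with radially polarized molecules. Its energy exceeds that of an equivalent s-wave droplet by $2\pi\hbar^2n_MR/m+o(R)$, where $R$ is the radius and $n_M$ the molecular density. The uniformly polarized, anisotropic droplets predicted earlier lie higher by an amount of order at least $R^2$. This conclusion also holds for the equation of state with which they were predicted.

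## I. Introduction

Zero-point motion can turn a collapsing condensate into a liquid. Petrov showed that when the mean-field forces in a Bose mixture nearly cancel, the LHY repulsion fixes a low equilibrium density [1]. Such droplets have been observed in mixtures [2] and in dipolar gases [3].

A p-wave resonance adds orbital order to this problem. Radzihovsky and Choi found an atomic-molecular superfluid (AMSF) in which the atoms condense at opposite momenta along the molecular polarization [4]. Li, Pan and Liu proposed that, without background interactions, this phase forms LHY-stabilized droplets that are uniformly polarized and flattened along the polarization [5]. Later work treated single-channel p-wave mixtures [6], and heteronuclear p-wave molecules have now been produced [7].

Two points in Ref. [5] remain unsettled. First, the one-loop term there must offset the entire mean-field attraction, so the loop parameter is not small. Second, the droplet shape was obtained by inserting a position-dependent $\mathbf Q$ into $e^{i\mathbf Q\cdot\mathbf r}$. This gives an energy that depends on the choice of origin, and it excludes textures.

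Here we address both points. We identify a regime with a small loop parameter and show that the LHY energy is positive in it. We then determine the ground state of a large droplet for a general class of equations of state. It is a spherical "onion", with radial polarization and concentric layers of atomic phase.

The closest precedent is the theory of nematic drops [8]. There the radial texture results from surface anchoring that is either imposed or generated by anisotropic elastic constants. Our molecules have isotropic gradient energy, and the anchoring is produced by the atomic condensate.

## II. Model

We use the two-channel model of Ref. [4], with $\hbar=m=1$:

$$
\begin{aligned}
\mathcal H={}&\sum_{\sigma=1,2}\hat\psi_\sigma^\dagger\Big(-\frac{\nabla^2}{2}\Big)\hat\psi_\sigma+\hat{\boldsymbol\phi}^\dagger\cdot\Big(-\frac{\nabla^2}{4}+\nu\Big)\hat{\boldsymbol\phi}\\
&+\frac\alpha2\Big[-i\hat{\boldsymbol\phi}^\dagger\cdot(\hat\psi_1\nabla\hat\psi_2-\hat\psi_2\nabla\hat\psi_1)+{\rm h.c.}\Big]\\
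&+:\frac\lambda2n_A^2+g_{am}n_An_M+\frac{g_1}2n_M^2+V_s:\,,\\
V_s={}&\frac{\lambda_s}2(n_1-n_2)^2+\frac{g_2}2\big(n_M^2-|\boldsymbol\phi\cdot\boldsymbol\phi|^2\big).
\end{aligned}\tag{1}
$$

Here $n_A=n_1+n_2$ and $n_M$ are the atomic and molecular densities, and $N=\int n$ with $n=n_A+2n_M$ is conserved. We take $\alpha>0$ and $\lambda_s,g_2\ge0$.

The s-wave couplings are $\lambda\pm\lambda_s$ between atoms, $g_{am}$ between atoms and molecules, and $g_1+g_2$ and $g_1-2g_2$ between molecules. The model of Ref. [5] has all of these equal to zero, with $\alpha=|\bar g|$ and $\nu=-\epsilon_0$.

## III. Mean-field ground state

Let $\psi=(\psi_1,\psi_2)$ and $\boldsymbol\Phi$ be the condensates, and define

$$\tilde\psi=(-\psi_2^*,\psi_1^*),\qquad D\psi=\nabla\psi+i\alpha\boldsymbol\Phi\tilde\psi .$$

This is analogous to de Gennes' covariant derivative for smectics [9]. Completing the square in Eq. (1) gives

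$$\mathcal E=\int\Big[\tfrac12|D\psi|^2+\tfrac14|\nabla\boldsymbol\Phi|^2+V(n_A,n_M)+V_s\Big],\tag{2}$$

where at the mean-field level

$$V=\nu n_M+\frac\lambda2n_A^2+Gn_An_M+\frac{g_1}2n_M^2,\qquad G=g_{am}-\frac{\alpha^2}2 .\tag{3}$$

Write $\psi=us$ and $\boldsymbol\Phi=v\mathbf d$, with $u,v\ge0$ and complex unit vectors $s$ and $\mathbf d$. Since $s$ and $\tilde s$ are orthonormal,

$$\nabla s=i\mathbf A\,s+i\boldsymbol\Omega\,\tilde s,\qquad \mathbf A=-is^\dagger\nabla s,\qquad\boldsymbol\Omega=-i(s_1\nabla s_2-s_2\nabla s_1).$$

With $\boldsymbol\eta=\boldsymbol\Omega+\alpha\boldsymbol\Phi$, the energy splits exactly into $\mathcal E=\mathcal E_0+T$:

$$
\begin{aligned}
\mathcal E_0&=\int\Big[\tfrac12|\nabla u|^2+\tfrac14|\nabla v|^2+V\Big],\\
T&=\int\Big[\tfrac12u^2(|\mathbf A|^2+|\boldsymbol\eta|^2)+\tfrac14v^2|\nabla\mathbf d|^2+V_s\Big]\ge0 .
\end{aligned}\tag{4}
$$

The functional $\mathcal E_0$ describes a scalar s-wave mixture, and $T$ is the texture energy. Substituting the expansion of $\nabla s$ into $\nabla\times\boldsymbol\Omega=-2i\nabla s_1\times\nabla s_2$ and $\nabla\times\mathbf A=-i\nabla s^\dagger\times\nabla s$ gives relations of Mermin-Ho type [10]:

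$$\nabla\times\boldsymbol\Omega=2i\mathbf A\times\boldsymbol\Omega,\qquad\nabla\times\mathbf A=-i\boldsymbol\Omega^*\times\boldsymbol\Omega .\tag{5}$$

The uniform polar AMSF has $T=0$, with $\boldsymbol\Phi=v\hat{\mathbf z}$, $\psi_1=\psi_2^*=ue^{iQz}/\sqrt2$ and $Q=\alpha v$. For $\lambda,g_1>0$ and $G<0$, put

$$\kappa=-G/\lambda,\qquad\delta g=\lambda\kappa^2-g_1 .$$

Then

$$V=\frac\lambda2(n_A-\kappa n_M)^2+\nu n_M-\frac{\delta g}2n_M^2 .\tag{6}$$

Mean-field collapse sets in at $\delta g=0$, along the line $n_A=\kappa n_M$. Because of the term $-\alpha^2/2$ in $G$, this threshold can be reached with $g_{am}>0$.

## IV. Bogoliubov excitation spectrum

Set $\psi_{1,2}=e^{\pm iQz}(u+a\pm b)/\sqrt2$, $\boldsymbol\Phi=v\hat{\mathbf z}+\mathbf c$ and $P=\alpha u$. To second order,

$$|D\psi|^2=|\nabla a+iQ\hat{\mathbf z}(b+b^*)|^2+|\nabla b+iQ\hat{\mathbf z}(a-a^*)-iP\mathbf c|^2 .$$

The quadratic energy separates into the coordinates $({\rm Re}\,a,{\rm Im}\,b,{\rm Re}\,\mathbf c)$ and their conjugate momenta $({\rm Im}\,a,-{\rm Re}\,b,{\rm Im}\,\mathbf c)$. We Fourier transform and multiply the second entry of each set by $i$. The energy becomes $\sum_{\mathbf k}(q^\dagger Xq+p^\dagger Yp)$, with $5\times5$ matrices given by

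$$
\begin{aligned}
q^\dagger Xq={}&\tfrac12k^2|q_1|^2+\tfrac12|\mathbf kq_2-P\mathbf q|^2+\tfrac14k^2|\mathbf q|^2\\
&+2U_A|q_1|^2+4Guv\,{\rm Re}(q_1^*q_z)+2U_M|q_z|^2,\\
p^\dagger Yp={}&\tfrac12|\mathbf kp_1+2Q\hat{\mathbf z}p_2|^2+\tfrac12|\mathbf kp_2+2Q\hat{\mathbf z}p_1-P\mathbf p|^2\\
&+\tfrac14k^2|\mathbf p|^2+2U_s|p_2|^2+2U_2|\mathbf p_\perp|^2 .
\end{aligned}\tag{7}
$$

Here $\mathbf q$ and $\mathbf p$ are the molecular components, and $U_A=\lambda u^2$, $U_M=g_1v^2$, $U_s=\lambda_su^2$, $U_2=g_2v^2$.

The squared frequencies are the eigenvalues of $XY$. The matrix $Y$ is always nonnegative. At $\delta g=0$ the second line of Eq. (7) equals $2|\sqrt{U_A}\,q_1-\sqrt{U_M}\,q_z|^2$, so $X$ is nonnegative too. Hence all five branches are real at every momentum on the collapse threshold.

## V. LHY correction

### A. Renormalization

The zero-point energy at momentum $\mathbf k$ is

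$$\varepsilon(\mathbf k)=\tfrac12\mathcal F(X,Y)-\tfrac14{\rm Tr}(X+Y),\qquad\mathcal F(X,Y)={\rm Tr}\,(X^{1/2}YX^{1/2})^{1/2}.$$

The matrix $XY/k^4$ is a polynomial in $1/k$ with a positive limit. Also, $\varepsilon$ is even in $\mathbf k$, as one sees by reversing the signs of $q_2$ and $p_2$. So $\varepsilon$ has a large-$k$ expansion in even powers of $1/k$, uniformly for bounded parameters.

To find it, let $h=(X+Y)/2$, $\Delta=(X-Y)/2$ and $L\Delta=h\Delta+\Delta h$. The independent nonzero entries of the pairing matrix are

$$
\begin{gathered}
\Delta_{12}=-Qk_z,\quad\Delta_{11}=U_A-Q^2,\quad\Delta_{22}=-U_s-Q^2,\\
\Delta_{1z}=\Gamma\equiv g_{am}uv,\quad\Delta_{zz}=U_M,\quad\Delta_{xx}=\Delta_{yy}=-U_2 .
\end{gathered}
$$

The $O(k)$ entries of $h$ are $h_{12}=Qk_z$ and $h_{2j}=-Pk_j/2$. Perturbation theory through fourth order in $\Delta$ gives

$$\varepsilon=-\tfrac12{\rm Tr}(\Delta L^{-1}\Delta)-Q^4k_z^4/k^6+O(k^{-4}).$$

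Expanding $L^{-1}$ about the kinetic energy, with $t=k_z/k$, yields $\varepsilon=-Q^2t^2-B(t)/k^2+O(k^{-4})$, where

$$
\begin{aligned}
B(t)={}&\tfrac12(U_A^2+U_s^2)+U_M^2+2U_2^2+\tfrac43\Gamma^2-\tfrac43t^2\Gamma QP+\tfrac13t^2Q^2P^2\\
&-(1-t^2)U_AQ^2+(1-3t^2)U_sQ^2+(1-6t^2+5t^4)Q^4 .
\end{aligned}\tag{8}
$$

The term $Q^2t^2$ is linear in $n_M$, and $B$ is a quadratic form in $n_A$ and $n_M$. The divergences therefore only renormalize the couplings in Eq. (3). With these power divergences absorbed,

$$e_{\rm LHY}=\int\frac{d^3k}{(2\pi)^3}\Big[\varepsilon(\mathbf k)+Q^2t^2+\frac{B(t)}{k^2}\Big].\tag{9}$$

As a check, without background interactions the angular average of the two counterterms is $\alpha^2n/12+\epsilon_0/6+(\alpha^4n^2-4\epsilon_0^2)/72k^2$. This is the counterterm of Ref. [5].

The integral (9) converges absolutely. By dominated convergence it is continuous in the parameters wherever $X,Y\ge0$. At $\delta g=\nu=0$ and $n_A=\kappa n_M$, scaling gives $e_{\rm LHY}=\gamma n_M^{5/2}$.

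### B. Sign of the correction

The counterterms make the sign of $\gamma$ nontrivial. We fix it in the atom-rich regime.

**Proposition.** *Let $\delta g=0$. Hold $g_1$, $g_2$, $\lambda_s/\lambda$ and $w=\alpha^2/2|G|$ fixed. Then*

$$\lim_{\kappa\to\infty}\gamma\ \ge\ \frac{16\sqrt2}{15\pi^2}\big(g_1^{5/2}+2g_2^{5/2}\big).\tag{10}$$

*In particular, $\gamma>0$ for all sufficiently large $\kappa$.*

*Proof.* We have $\lambda=g_1/\kappa^2$ and $|G|=g_1/\kappa$. At fixed $n_M$, the quantities $Q$, $U_A$, $U_s$, $\Gamma$ and $Guv$ tend to zero, while $P^2=2wU_M$ stays fixed. By continuity we may evaluate Eq. (9) at these limiting values.

There $X=Z+X_M$ and $Y=Z+Y_M$, with

$$
\begin{aligned}
q^\dagger Zq&=\tfrac12k^2|q_1|^2+\tfrac12|\mathbf kq_2-P\mathbf q|^2,\\
q^\dagger X_Mq&=\tfrac14k^2|\mathbf q|^2+2U_M|q_z|^2,\\
p^\dagger Y_Mp&=\tfrac14k^2|\mathbf p|^2+2U_2|\mathbf p_\perp|^2 .
\end{aligned}
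$$

The function $\mathcal F$ is the matrix fidelity, which satisfies $\mathcal F(X,Y)=\inf_{C>0}\frac12{\rm Tr}(XC+YC^{-1})$ [11]. An infimum of linear functions is superadditive, so

$$\mathcal F(X,Y)\ge{\rm Tr}\,Z+\mathcal F(X_M,Y_M).$$

Thus $\varepsilon(\mathbf k)$ is bounded below, at every $\mathbf k$, by the zero-point energy of three decoupled Bogoliubov modes of mass 2. Their interaction energies are $U_M$, $U_2$ and $U_2$.

By Eq. (8), both problems have the same counterterm, $(U_M^2+2U_2^2)/k^2$. The inequality therefore survives renormalization. Each decoupled mode contributes the standard value $(8/15\pi^2)2^{3/2}U^{5/2}$, which gives Eq. (10). ∎

Since $g_{am}=(w-1)|G|$, any choice with $w>1$, $\lambda_s<\lambda$ and $g_2<g_1/2$ makes every s-wave channel repulsive. The binding found below is then due entirely to the p-wave resonance.

### C. Self-bound liquid

Fix such parameters with $\gamma>0$, and take $0<\delta\equiv\delta g/g_1\ll1$. Following Petrov [1], we evaluate the LHY term at threshold and add it to Eq. (6):

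$$V=\frac\lambda2(n_A-\kappa n_M)^2+\nu n_M-\frac{\delta g}2n_M^2+\gamma n_M^{5/2}.\tag{11}$$

Define

$$n_*=\frac{\delta g^2}{9\gamma^2},\qquad\epsilon_b=\frac{\delta g^3}{54\gamma^2},\qquad\mu_0=\inf\frac Vn .$$

Along $n_A=\kappa n_M$, the ratio $V/n$ is smallest at $n_M=n_*$, where it equals $(\nu-\epsilon_b)/(\kappa+2)$. Therefore, in the detuning window

$$-2\epsilon_b/\kappa<\nu<\epsilon_b,\tag{12}$$

we have $\mu_0<\min(0,\nu/2)$. The liquid is then bound against both the atomic and the molecular vapor. The window covers both sides of the resonance.

The liquid state is unique. The function $W=V-\mu_0n\ge0$ is positive on both axes away from the origin. At any other zero, $n_A=\kappa n_M+\mu_0/\lambda$, and $n_M$ is a local minimum of

$$-\frac{\mu_0^2}{2\lambda}+[\nu-(\kappa+2)\mu_0]n_M-\frac{\delta g}2n_M^2+\gamma n_M^{5/2}.$$

This function is first concave and then convex, so it has at most one local minimum. Its first term is of relative order $\delta$. Hence $n_M=n_*[1+O(\delta)]$ and $n_A=\kappa n_*[1+O(\delta)]$.

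At this density the loop parameter is $\gamma\sqrt{n_*}/g_1=\delta/3$, so higher loops are suppressed as $\delta\to0$. The surface width $\epsilon_b^{-1/2}$ exceeds the wavelengths that dominate Eq. (9) by a factor of order $\delta^{-1/2}$. This justifies using Eq. (11) locally in Eq. (2).

## VI. Quantum droplets

### A. Structure of the ground state

We now minimize Eq. (2) over all $H^1$ fields with $\int n=N$. Regard $W=V-\mu_0n$ as an even function of $u$ and of $v$. We use only three properties.

- **(H1)** $W\ge0$ is $C^1$, and smooth for $v>0$. Its only zeros with $u,v\ge0$ are $O=(0,0)$ and one point $p_0=(u_0,v_0)$ with $u_0,v_0>0$.
- **(H2)** $W\ge cn$ near $O$.
- **(H3)** $|\nabla W|\le C(n^{1/2}+n^2)$ everywhere, and $u\partial_uW+v\partial_vW\ge cn^2$ at large $n$.

Throughout, $c$ and $C$ are positive constants independent of $N$. By Sec. V C, Eq. (11) satisfies (H1)–(H3) in the window (12).

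The fitted equation of state of Ref. [5] satisfies them too, for every $\epsilon_0>0$. It is

$$V=-\epsilon_0n_M-\tfrac12\alpha^2n_An_M-c_3n^{3/2}+c_5n^{5/2},$$

with $c_3=0.2302\,\epsilon_0\alpha^3$ and $c_5=0.01625\,\alpha^5$. At fixed $n$ the optimal composition is unique, and it contains atoms only when $n>2\epsilon_0/\alpha^2$. Below this density $V/n$ decreases from $-\epsilon_0/2$, because $c_3/3c_5>2\epsilon_0/\alpha^2$. Above it, $\sqrt n\,d(V/n)/dn$ is convex in $\sqrt n$, starts negative and tends to $+\infty$. So $V/n$ has a single minimum, which lies in the AMSF phase and below $-\epsilon_0/2$.

Define the radius $R$ by $N=\frac{4\pi}3R^3(u_0^2+2v_0^2)$. Let $\ell$ be the distance in the metric $W(2du^2+dv^2)$, and let $\sigma=\ell(O,p_0)$. Write $\mathbf r=R\mathbf y$, and let $\chi$ be the indicator function of the unit ball $\mathbb B$. Let $E(N)$ and $E_0(N)$ be the infima of $\mathcal E$ and $\mathcal E_0$.

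**Theorem.** *Assume (H1)–(H3), $\alpha>0$ and $\lambda_s,g_2\ge0$.*

*(i) For all sufficiently large $N$, $\mathcal E$ has a minimizer.*

*(ii) As $N\to\infty$,*

$$E(N)=E_0(N)+2\pi v_0^2R+o(R),\qquad E_0(N)=\mu_0N+4\pi\sigma R^2+o(R^2).$$

*(iii) Let states with $N$ particles have energy $E(N)+o(R)$. After a translation and a global phase rotation,*

$$|\psi(R\mathbf y)|\to u_0\chi,\qquad\boldsymbol\Phi(R\mathbf y)\to v_0\,\hat{\mathbf y}\,\chi\qquad\text{in }L^2(\mathbb R^3).$$

*(iv) For large $N$, every state with $\boldsymbol\Phi=v(\mathbf r)\hat{\mathbf z}$ and $v\ge0$ has energy at least $E(N)+cR^2$.*

Part (iv) covers the ansatz of Ref. [5], whatever the shape of the cloud.

For Eq. (11) at leading order in $\delta$, the optimal path follows $n_A=\kappa n_M$. On it $W=\epsilon_bn_*x^2(1-x)^2(1+2x)$, with $x=v/v_0$. The surface tension then has Petrov's form [1]:

$$\sigma\simeq\frac{3(1+\sqrt3)}{35}\,n_*\sqrt{(2\kappa+1)\epsilon_b}.$$

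For the proof, put $f=\frac12|\nabla u|^2+\frac14|\nabla v|^2+W$, so that $\mathcal E-\mu_0N=\int f+T$. Write $F=E-\mu_0N$ and $F_0=E_0-\mu_0N$.

### B. The interface

Parts (a) and (b) of the next lemma follow the standard theory of diffuse interfaces [12]. Part (c) says that atoms remain present where the molecular density falls off.

**Lemma.** *$F_0(N)=4\pi\sigma R^2[1+o(1)]$. If $\int n=N$ and $\int f\le4\pi\sigma R^2[1+o(1)]$, then after a translation:*

*(a) $(u,v)(R\mathbf y)\to p_0\chi$ in $L^2$.*

*(b) The integral of $f$ outside any fixed shell $\big||\mathbf y|-1\big|<\tau$ is $o(R^2)$.*

*(c) There is $\epsilon>0$, depending only on $W$, such that the region where $(u,v)\in K=\{u\le\epsilon,\ |v-v_0/2|\le\epsilon\}$ has volume $o(R^2)$.*

*Proof.* For the upper bound, take a path from $O$ to $p_0$ of length close to $\sigma$. Traverse it with gradient energy equal to $W$ plus a small constant. This gives a wall of finite width and tension close to $\sigma$. Place it on a sphere of radius $R+O(1)$, chosen to give $N$ particles.

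For the lower bound, let $\Theta=\min\{\ell(O,(u,v)),\sigma\}$. Then

$$|\nabla\Theta|\le\sqrt{W(2|\nabla u|^2+|\nabla v|^2)}\le f .$$

Outside any neighborhood of $p_0$ we have $W\ge cn$. So all but $O(R^2)$ particles lie where $(u,v)$ is in that neighborhood. Each set $\{\Theta>\theta\}$ with $0<\theta<\sigma$ therefore has volume $\frac{4\pi}3R^3[1+o(1)]$. The coarea formula, the isoperimetric inequality and Fatou's lemma give

$$\int f\ge\int_0^\sigma{\rm Per}\{\Theta>\theta\}\,d\theta\ge4\pi\sigma R^2[1-o(1)].\tag{13}$$

Near equality forces some level set with $\sigma/3<\theta<2\sigma/3$ to have vanishing relative isoperimetric deficit. Such a set differs from a ball by a vanishing fraction of its volume [13]. This proves (a).

Now $\Theta(R\mathbf y)\to\sigma\chi$ locally in $L^1$. By lower semicontinuity of the total variation, the shell alone carries the energy on the right of Eq. (13). This proves (b).

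For (c), put $p_1=(0,v_0/2)$. We claim that

$$\ell(O,p_1)+\ell(p_1,p_0)>\sigma.\tag{14}$$

Otherwise a shortest path from $O$ to $p_0$ passes through $p_1$, and by evenness we may keep it in $u\ge0$. It is a smooth geodesic near $p_1$, so it is tangent there to the axis $u=0$. That axis is itself a geodesic, by symmetry. Uniqueness of geodesics keeps the path on the axis, so it cannot reach $p_0$. This is a contradiction.

By continuity, Eq. (14) holds with a uniform margin on a neighborhood of a small set $K$. We can therefore lower $W$ by a small fixed fraction on $K$, interpolating continuously in that neighborhood, without changing $\sigma$. Applying Eq. (13) to the lowered potential shows that the integral of $W$ over $\{(u,v)\in K\}$ is $o(R^2)$. Since $W\ge c$ on $K$, part (c) follows. ∎

### C. The onion state and existence

**Scalar minimizers.** Dilation shows that $F_0(M)/M$ is nonincreasing. The Lemma gives $F_0(N/2)>F_0(N)/2$ for large $N$. Together these imply

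$$F_0(N)<F_0(M)+F_0(N-M),\qquad0<M<N .$$

A minimizing sequence cannot spread out completely, because (H2) would then give $F_0\ge cN$. The concentration-compactness principle [14] therefore yields a minimizer.

Every minimizer is $C^1$, by elliptic regularity and (H3). Mariş proved that for a translation- and rotation-invariant functional of this form with one constraint, minimizers are radial about a point whenever all of them are $C^1$ [15]. So $u$ and $v$ are radial.

They are also bounded uniformly in $N$. To see this, project $(u,v)$ along rays onto a large fixed ellipse $2u^2+v^2\le C$. This does not raise the gradient energy. If it removes $\Delta N$ particles, (H3) shows that it lowers $\int W$ by at least $\Delta N$; in particular $\Delta N=O(R^2)$. Restoring $N$ by dilation costs only $O(\Delta N/R)$. Hence $\Delta N=0$.

**Trial state.** From the scalar minimizer we construct

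$$\boldsymbol\Phi=v(r)\hat{\mathbf r},\qquad\psi_1=\psi_2^*=\frac{u(r)}{\sqrt2}\exp\Big[i\alpha\int_0^rv(r')\,dr'\Big].\tag{15}$$

For this state $\mathbf A$, $\boldsymbol\eta$ and $V_s$ vanish identically, and $|\nabla\mathbf d|^2=2/r^2$. Using (a) and the uniform bound,

$$T=\int\frac{v^2}{2r^2}\,d^3r=2\pi v_0^2R+o(R).$$

Thus

$$F_0(N)\le F(N)\le F_0(N)+2\pi v_0^2R+o(R).\tag{16}$$

**Proof of (i).** Let $0<M\le N/2$, and take a near-minimizer of $\mathcal E$ with $N-M$ particles. By Eq. (16) it has $T=O(R)$.

Dilate it by a factor $1+\tau$, with $\tau=O(M/R^3)$, so that it holds $N$ particles. Apart from scale factors, this replaces $\boldsymbol\eta$ by $\boldsymbol\eta+\tau\alpha\boldsymbol\Phi$. Since $\|u\boldsymbol\eta\|_2=O(R^{1/2})$ and $\|uv\|_2=O(R^{3/2})$,

$$F(N)-F(N-M)\le C(M/R+M^2/R^3).$$

Equation (16) and the monotonicity of $F_0(M)/M$ bound the same difference by $C(M/R+R)$. As $\min(M^2/R^3,R)\le M/R$, we obtain

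$$F(N)-F(N-M)\le CM/R .$$

For $M\le\beta N$, on the other hand,

$$F(M)\ge M\,\frac{F_0(\beta N)}{\beta N}\ge c\,\beta^{-1/3}M/R .$$

Fixing $\beta$ small gives $F(N)<F(M)+F(N-M)$ in this range. For $\beta N\le M\le N/2$, the same inequality follows from the Lemma, Eq. (16) and the strict concavity of $N^{2/3}$.

Minimizing sequences are bounded in $H^1$, since the energy controls $\|D\psi\|_2$, $\|\nabla\boldsymbol\Phi\|_2$ and $\|n\|_2$. All nonlinear terms are subcritical, and complete spreading is excluded as before. Concentration-compactness then proves (i).

### D. The texture

Take states as in (iii). By Eq. (16) the Lemma applies to them, and

$$\limsup T/R\le2\pi v_0^2 .\tag{17}$$

**Step 1: a limiting director.** Let $H(v)$ rise smoothly from 0 to 1, with $H'$ supported in $[v_-,v_+]\subset(0,v_0)$. On the set $S=\{v_-\le v\le v_+\}$ we have $W\ge c$. Hence $|S|=O(R^2)$ and $|\nabla H|\le Cf$.

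Consider $H\mathbf d$ as a function of $\mathbf y$. Its gradient has two parts:

- $\mathbf d\otimes\nabla_yH$ is bounded in $L^1$. By (b), it tends to zero on compact subsets of the open ball.
- $H\nabla_y\mathbf d$ has squared $L^2$ norm at most $4T/(v_-^2R)$.

By compactness in $BV$ and (a), a subsequence satisfies $H\mathbf d\to\chi\mathbf d_\infty$ locally in $L^1$, with $|\mathbf d_\infty|=1$ and $\mathbf d_\infty\in H^1(\mathbb B)$. It follows that $\boldsymbol\Phi(R\mathbf y)\to v_0\chi\mathbf d_\infty$ in $L^2$, so $\mathbf d_\infty$ does not depend on $H$. Letting $v_-\to v_0$ gives

$$\frac{v_0^2}4\int_{\mathbb B}|\nabla\mathbf d_\infty|^2\le\liminf\frac TR .\tag{18}$$

**Step 2: the director is normal to the surface.** Choose $v_\pm=v_0/2\pm\epsilon$, with $\epsilon<\min(u_0,v_0/2)$ as in (c). Let $\rho(u)$ rise smoothly from 0 at $u=\epsilon/2$ to 1 at $u=\epsilon$. Where $\rho\ne0$, the $L^2$ norms of $\mathbf A$ and $\boldsymbol\eta$ are at most $C\sqrt T$. In that region Eq. (5) holds weakly for $H^1$ fields, by smooth approximation.

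The first relation in Eq. (5) reads

$$\alpha\nabla\times\boldsymbol\Phi=\nabla\times\boldsymbol\eta-2i\mathbf A\times(\boldsymbol\eta-\alpha\boldsymbol\Phi).$$

Integrate it against $\rho(u)H'(v)\boldsymbol\zeta(\mathbf r/R)$, where $\boldsymbol\zeta$ is smooth and compactly supported. This test field is supported in $S$, and its gradient has $L^2$ norm $O(R)$. After integration by parts, the right side is at most $C(R\sqrt T+T)$.

On the left, write $\nabla\times\boldsymbol\Phi=\nabla v\times\mathbf d+v\nabla\times\mathbf d$. The second term contributes at most $CR\sqrt T$. Finally, (c) allows us to remove the factor $\rho$:

$$\int(1-\rho)|\nabla H|\le C\|\nabla v\|_2\,\big|\{(u,v)\in K\}\big|^{1/2}=o(R^2).$$

Altogether,

$$\Big|\int\boldsymbol\zeta(\mathbf r/R)\cdot(\nabla H\times\mathbf d)\,d^3r\Big|\le C(R\sqrt T+T)+o(R^2).\tag{19}$$

With $T=O(R)$, this says that $\nabla_yH\times\mathbf d\to0$ as a distribution. The other part of $\nabla_y\times(H\mathbf d)$ is bounded in $L^2$. Hence $\nabla\times(\chi\mathbf d_\infty)$ lies in $L^2(\mathbb R^3)$ and has no surface term. That is,

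$$\hat{\mathbf y}\times\mathbf d_\infty=0\quad\text{on }\partial\mathbb B.\tag{20}$$

**Step 3: the order is polar.** Integrate the second relation in Eq. (5) against $\rho(u)\boldsymbol\zeta(\mathbf r/R)$. The left side is $O(R^{3/2})$. Replacing $\boldsymbol\Omega$ by $-\alpha\boldsymbol\Phi$ on the right changes it by $O(R^2)$. Dividing by $R^3$ gives $\mathbf d_\infty^*\times\mathbf d_\infty=0$, or equivalently $|\mathbf d_\infty\cdot\mathbf d_\infty|=1$. This holds even when $g_2=0$.

An $H^1$ map from a ball to the circle has an $H^1$ phase [16]. So $\mathbf d_\infty=e^{i\vartheta}\mathbf e$, with $\mathbf e$ a real $H^1$ unit vector, and

$$|\nabla\mathbf d_\infty|^2=|\nabla\vartheta|^2+|\nabla\mathbf e|^2 .$$

By Eq. (20), $\mathbf e=\pm\hat{\mathbf y}$ on the sphere. The sign is constant, because an integer-valued $H^{1/2}$ function on a connected surface is constant [16]. We absorb it in $\vartheta$.

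**Step 4: the hedgehog.** Brezis, Coron and Lieb proved that a real unit field with $\mathbf e=\hat{\mathbf y}$ on $\partial\mathbb B$ obeys $\int_{\mathbb B}|\nabla\mathbf e|^2\ge8\pi$, with equality only for $\mathbf e=\hat{\mathbf y}$ [17]. Equation (18) then gives $\liminf T/R\ge2\pi v_0^2$.

Comparison with Eq. (17) forces equality. Hence $\vartheta$ is constant and $\mathbf e=\hat{\mathbf y}$. The argument applies to every subsequence, which proves (iii). Since $\mathcal E\ge E_0(N)+T$, it also gives the lower bound matching Eq. (16), which proves (ii).

**Proof of (iv).** Suppose that states with $\mathbf d=\hat{\mathbf z}$ had energy $E(N)+o(R^2)$ along a sequence $N\to\infty$. The Lemma would apply, and $T=o(R^2)$. Equation (19) would then give $\nabla\chi\times\hat{\mathbf z}=0$, which is false for a ball. ∎

## VII. Conclusion

We have shown that a p-wave resonance can bind a dilute Bose liquid whose s-wave interactions are all repulsive. The liquid occupies the detuning window (12), and its loop parameter can be made arbitrarily small.

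Large droplets are asymptotically spherical and have no net polarization, both for this liquid and for the equation of state of Ref. [5]. The reason is that the atomic phase gradient must follow $\alpha\boldsymbol\Phi$, which requires a curl-free molecular order parameter. A uniform polarization has a curl wherever the surface is not perpendicular to it, and this costs energy proportional to the area. The radial state is curl-free and costs energy proportional only to the radius.

In the state (15), the relative phase of the two species forms concentric layers of spacing $\pi/Q$. The atomic momenta lie near the sphere $|\mathbf k|=Q$, whereas a uniformly polarized droplet shows two peaks at $\pm\mathbf Q$. A momentum-resolved measurement would distinguish the two.

The equation of state is a one-loop result, and the Theorem concerns the extended Gross-Pitaevskii functional, not the many-body Hamiltonian. We have not computed how large $\kappa$ and $N$ must be, nor the structure of the hedgehog core. As in Ref. [5], we neglect inelastic loss and take the three molecular channels to be degenerate.
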